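\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}

\title[Clique and chromatic numbers of random geometric graphs]{Clique number and chromatic number of random geometric graphs in the connectivity regime and beyond}
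\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place $n$ independent uniform points in the unit cube and join two of them when their distance is at most $r_n\to0$. The clique number and the chromatic number of this graph are known to be concentrated on two values when $nr_n^d=o(\log n)$. We find the limit law of the clique number in all the remaining regimes, for every $d\ge2$ and every norm. It is a discrete Gumbel law when $nr_n^d$ is of order $\log n$, and a Gumbel law whenever $\log n\ll nr_n^d\ll n$. In the Euclidean plane we prove that the chromatic number is exactly equal to the clique number, with high probability, whenever $\limsup nr_n^2/\log n<t_0$. Here $t_0$ is the constant above which McDiarmid and M\"uller showed that the two numbers differ, so the threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
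Fix $d\ge2$ and a norm $\|\cdot\|$ on $\R^d$. For a finite set $\xi\subset\R^d$, let $G(\xi;r)$ be the graph on $\xi$ in which points at distance at most $r$ are adjacent. Let $\CX_n$ consist of $n$ independent uniform points of $[0,1]^d$, and let $r_n\to0$. We write $\Delta_n$, $\omega_n$ and $\chi_n$ for the maximum degree, the clique number and the chromatic number of the random geometric graph $G(\CX_n;r_n)$. The standard reference is Penrose~\cite{Pen}.

Laws of large numbers for these three quantities are due to Penrose~\cite[Chapter~6]{Pen}, McDiarmid~\cite{McD}, and McDiarmid and M\"uller~\cite{MM}. In the Euclidean plane, \cite{MM} provides a constant $t_0\in(0,\infty)$ such that, almost surely, $\chi_n/\omega_n\to1$ if $\limsup nr_n^2/\log n\le t_0$, while $\liminf\chi_n/\omega_n>1$ if $\liminf nr_n^2/\log n>t_0$. The exact equality $\chi_n=\omega_n$ is obtained there when $nr_n^d\le n^{-\alpha}$ for some $\alpha>0$, a range in which both numbers are bounded.

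M\"uller~\cite{Mul} proved that each of $\Delta_n$, $\omega_n$ and $\chi_n$ is concentrated on two consecutive integers when $nr_n^d=o(\log n)$, which settled a conjecture of Penrose. For larger radii, M\"uller~\cite[Section~5]{Mul} and Otsuka~\cite{Ots} studied the maximum degree. It has discrete Gumbel fluctuations when $nr_n^d$ is of order $\log n$, and Gumbel fluctuations when $\log n\ll nr_n^d\ll(\log n)^d$. These results start from the explicit distribution of a single degree.

No such starting point is available for cliques. In dimension one, and for the maximum norm, $\omega_n$ is a scan statistic. Chan~\cite{Chan} found exact large deviation asymptotics for scan statistics with a window of fixed shape. Nagy~\cite{Nagy} proved a Gumbel law for the Poisson model with $d=1$ and $nr_n\gg\log n$, and left higher dimensions open, even for the maximum norm. For the Euclidean norm, $\omega_n$ is a maximum over the infinite-dimensional family of all convex sets of diameter $r_n$. To our knowledge no limit law for $\omega_n$ or $\chi_n$ was known in this case once $nr_n^d$ is at least of order $\log n$.

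Here we determine the limit law of $\omega_n$ in this whole range, for every norm. We then show that $t_0$ is the sharp threshold for the exact equality $\chi_n=\omega_n$ in the Euclidean plane, which gives the limit law of $\chi_n$ below $t_0$.

The first proof never computes a sharp tail probability. Logarithmic asymptotics and convexity determine the derivative of the tail with respect to the intensity, and the two forms of the Margulis--Russo formula convert this derivative into matching bounds on the ratio of consecutive tails. For the second result, the obstruction to coloring the vicinity of a large clique is an odd cycle of non-edges winding around it. We show that such cycles can be destroyed in many ways and restored in few, so they are unlikely. The resulting local colorings are then merged with a nearly optimal global one.

\subsection{Notation}
We write $\#A$ for cardinality, $|A|$ for volume and $\widehat A$ for the convex hull. For finite $\xi$, the symbols $\omega(\xi)$ and $\chi(\xi)$ refer to $G(\xi;1)$. Let $\CH_\lambda$ be a homogeneous Poisson process of intensity $\lambda$, and let $\CH_\lambda(A)$ be its number of points in $A$. Let $Z$ be a Gumbel variable, $\Prob[Z\le x]=\exp(-e^{-x})$. The letters $c,c_0,c_1$ denote positive constants that do not depend on $n$ and may change between occurrences. We abbreviate ``with probability tending to one'' to w.h.p. Objects chosen from a configuration are chosen by a fixed measurable rule.

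Let $v$ be the volume of a ball of \emph{diameter} one. Put $H(x):=1-x+x\log x$, and let $H_+^{-1}$ be the inverse of $H$ on $[1,\infty)$. Set
\[
\mu_n:=vnr_n^d,\qquad \ell_n:=\log (r_n^{-d}),\qquad \rho_n:=H_+^{-1}(\ell_n/\mu_n).
\]
The standard results that we use are stated in the appendices.

\section{Main Results}
After passing to a subsequence, any radii with $nr_n^d\ne o(\log n)$ satisfy the following condition.

\begin{condition}\label{cond}
We have $r_n\to0$ and $nr_n^d/\log n\to t\in(0,\infty]$.
\end{condition}

Under this condition $\rho_n\to\rho:=H_+^{-1}(1/(vt))$, and $\rho=1$ exactly when $t=\infty$.

\subsection{Connectivity regime}

\begin{theorem}\label{thm:conn}
Assume Condition~\ref{cond} with $t<\infty$. There are real numbers $a_n\sim\rho\mu_n$ such that
\[
\sup_{k\in\Z}\Big|\Prob[\omega_n<k]-\exp\big(-\rho^{\,a_n-k}\big)\Big|\to0 .
\]
For the Euclidean norm and all large $n$,
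\[
c_0(\log n)^{\frac{d-1}{d+1}}\le a_n-\rho_n\mu_n\le c_1(\log n)^{\frac{d-1}{d+1}}.
\]
\end{theorem}

The last correction comes from the freedom in the shape of a clique. It has no counterpart for the maximum degree.

\subsection{Super-connectivity regime}

\begin{theorem}\label{thm:super}
Assume Condition~\ref{cond} with $t=\infty$. There are real numbers $a_n\sim\mu_n$ such that
\[
\sqrt{\frac{2\ell_n}{\mu_n}}\,(\omega_n-a_n)\xrightarrow{d}Z .
\]
\end{theorem}

\subsection{Chromatic number}

\begin{theorem}\label{thm:chi}
Let $d=2$, let the norm be Euclidean, and let $t_0$ be the constant of McDiarmid and M\"uller. Then
\[
\lim_{n\to\infty}\Prob[\chi_n=\omega_n]=
\begin{cases}
1&\text{if }\limsup nr_n^2/\log n<t_0,\\
0&\text{if }\liminf nr_n^2/\log n>t_0.
\end{cases}
\]
\end{theorem}

The second case is contained in \cite{MM}. We prove the first.

\subsection{Corollaries of main theorems}
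Let $T_k(\CX_n)$ be the threshold radius for a clique of size $k$, that is, the smallest diameter of a $k$-point subset of $\CX_n$.

\begin{corollary}\label{cor:radius}
Let $k_n=o(n)$ be integers with $k_n/\log n\to b\in(0,\infty]$, and choose $r_n$ so that $\Prob[T_{k_n}(\CX_n)>r_n]=1/e$. Then Condition~\ref{cond} holds with $\rho/H(\rho)=b$, and
\[
(\rho_n-1)\big(\mu_n-vnT_{k_n}(\CX_n)^d\big)\xrightarrow{d}Z .
\]
\end{corollary}

The next two statements show that the range of M\"uller's theorem cannot be enlarged.

\begin{corollary}\label{cor:sharp}
Sets $I_n\subset\Z$ of bounded cardinality with $\Prob[\omega_n\in I_n]\to1$ exist if and only if $nr_n^d=o(\log n)$.
\end{corollary}

\begin{corollary}\label{cor:chi}
In the Euclidean plane, let $nr_n^2/\log n\to t\in(0,t_0)$. With $a_n$ as in Theorem~\ref{thm:conn},
\[
\sup_{k\in\Z}\Big|\Prob[\chi_n<k]-\exp\big(-\rho^{\,a_n-k}\big)\Big|\to0 .
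\]
\end{corollary}

\begin{remark}
The limit laws and their scales are explicit. The centering $a_n$ is essentially the $1/e$-quantile, see \eqref{eq:an}, and we do not have a closed formula for it that is accurate to the scale of the fluctuations. We do not treat non-uniform densities, nor $\chi_n$ for $t\ge t_0$ or $d\ge3$.
\end{remark}

\section{Proofs for the clique number}\label{sec:clique}
Assume Condition~\ref{cond} and rescale space by $L:=1/r_n$. We write
\[
\lambda:=nr_n^d,\quad \mu:=v\lambda,\quad \ell:=\ell_n,\quad s:=\log\rho_n,\quad \kappa:=\mu(\rho_n-1).
\]
In both regimes $s$ is bounded and $\mu s^2\asymp\kappa s\asymp\ell\to\infty$. If $t=\infty$, then $s\sim\sqrt{2\ell/\mu}\to0$ and $\kappa\sim\sqrt{2\mu\ell}$.

\subsection{Logarithmic asymptotics in a box}
Choose $R_0$ so that every set of diameter at most one lies in a translate of $[0,R_0]^d$, and fix $R>R_0$. Let $K$ be a maximum clique of $\CH_\lambda\cap[0,R]^d$, and put
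\[
Y:=\#K,\qquad m(\lambda):=\E[Y],\qquad q(k,\lambda):=\Prob[Y\ge k].
\]
The hull $\widehat K$ has diameter at most one. Hence $|\widehat K|\le v$, and $K$ remains a clique when points of $\widehat K$ are added to it. Let $\CN_\eps$ be the family of Lemma~\ref{lem:net} for $[0,R]^d$. Then
\begin{equation}\label{eq:crude}
\Prob[\Po(\mu)\ge k]\le q(k,\lambda)\le\#\CN_\eps\cdot\Prob[\Po((1+\eps)\mu)\ge k].
\end{equation}

\begin{lemma}\label{lem:log}
The following hold as $\lambda\to\infty$, with $\mu=v\lambda$.
\begin{enumerate}
\item $m(\lambda)\sim\mu$, and $|\widehat K|\to v$ in probability. Moreover $m(\lambda')-m(\lambda)\sim v(\lambda'-\lambda)$ uniformly in $\lambda'>\lambda$.
\item If $k/\mu\to y\in[1,\infty)$, then $\mu^{-1}\log q(k,\lambda)\to-H(y)$.
\item If $\sqrt\mu\ll y\ll\mu$, then $\log\Prob[Y\ge m(\lambda)+y]\sim-y^2/(2\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The variable $Y$ is at least the number of points in a fixed ball of diameter one. It is at most $\CH_\lambda(A)$ for some $A\in\CN_\eps$ with $|A|\le|\widehat K|+\eps v$. Since $\max_{A\in\CN_\eps}\big|\CH_\lambda(A)/\lambda-|A|\big|\to0$ in $L^1$, the first two assertions follow. The third follows from
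\[
(\lambda'-\lambda)\,\E|\widehat K|\le m(\lambda')-m(\lambda)\le(\lambda'-\lambda)\,m(\lambda)/\lambda .
\]
For the left inequality, add an independent Poisson process of intensity $\lambda'-\lambda$. For the right one, thin $\CH_{\lambda'}$ with retention probability $\lambda/\lambda'$ and count the survivors of a maximum clique.

(2) Apply Lemma~\ref{lem:poisson} to \eqref{eq:crude} and let $\eps\to0$.

(3) The upper bound follows from Lemma~\ref{lem:BLM} and (1). Fix $\eps\in(0,1/4)$. By the same two results, w.h.p.\ $Y\ge m(\lambda)-\eps y$ and $|\widehat K|\ge(1-\eps)v$. So there is a deterministic $A\in\CN_\eps$, with $|A|\le(1+\eps)v$, such that these two events and $\widehat K\subset A$ hold together with probability bounded away from zero.

Add an independent Poisson process of intensity $h\lambda$ on $A$, where $h:=(1+4\eps)y/\mu$, and let $\widetilde\Prob$ be the law of the union. On the above event, the number of new points in $\widehat K$ is Poisson with mean at least $(1+2\eps)y$. Hence $\widetilde\Prob[Y\ge m(\lambda)+y]$ is bounded away from zero. Under $\widetilde\Prob$,
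\[
\log\frac{d\widetilde\Prob}{d\Prob}=\CH_\lambda(A)\log(1+h)-h\lambda|A|
\]
has mean $\lambda|A|H(1+h)\le(1+\eps)\mu h^2/2$ and variance $O(\mu h^2)$, and $\mu h^2\to\infty$. By Chebyshev's inequality, $\Prob[Y\ge m(\lambda)+y]\ge c\exp(-(1+2\eps)\mu h^2/2)$. Let $\eps\to0$.
\end{proof}

\subsection{Ratios of tail probabilities}
Call a sequence of integers $k$ \emph{critical} if
\[
k\sim\rho\mu\quad(t<\infty),\qquad\qquad k=m(\lambda)+(1+o(1))\kappa\quad(t=\infty).
\]
In either case $k\sim\rho\mu$. Since $1/s=o(\kappa)$, a critical sequence stays critical when it is changed by $O(1/s)$. The next proof uses the convergence of derivatives of convex functions, a device familiar from statistical mechanics.

\begin{lemma}\label{lem:der}
If $k$ is critical and $w_n=o(s)$, then $\frac{\partial}{\partial w}\log q(k,\lambda e^w)\big|_{w=w_n}\sim\kappa$.
\end{lemma}

\begin{proof}
Conditioning on the number of points shows that $e^{\lambda R^d}q(k,\lambda)$ is a power series in $\lambda$ with non-negative coefficients. Its logarithm is therefore convex in $\log\lambda$, and
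\[
\psi_n(u):=\ell^{-1}\Big(\log q(k,\lambda e^{su})+\lambda R^d(e^{su}-1-su)\Big)
\]
is convex. Fix $|u|<1$. If $t<\infty$, Lemma~\ref{lem:log}(2) gives
\[
\psi_n(u)\to\frac{-\rho^uH(\rho^{1-u})+v^{-1}R^d(\rho^u-1-u\log\rho)}{H(\rho)} .
\]
If $t=\infty$, then $k-m(\lambda e^{su})\sim(1-u)\kappa$ by Lemma~\ref{lem:log}(1), and part (3) gives
\[
\psi_n(u)\to-(1-u)^2+v^{-1}R^du^2 .
\]
The derivatives of these limits at $0$ are $(\rho-1)\log\rho/H(\rho)$ and $2$, and each equals $\lim\kappa s/\ell$. By convexity, $\psi_n'(u_n)\to\lim\kappa s/\ell$ whenever $u_n\to0$. Take $u_n=w_n/s$. The second summand of $\psi_n$ contributes $O(\mu s^2|u_n|/\ell)=o(1)$ to $\psi_n'(u_n)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $k$ is critical, then $\log\big(q(k,\lambda)/q(k+1,\lambda)\big)\sim s$.
\end{lemma}

\begin{proof}
Write $q_k:=q(k,\lambda)$ and $\xi:=\CH_\lambda\cap[0,R]^d$. By Lemma~\ref{lem:mecke},
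\begin{align}
\lambda\,\partial_\lambda q_k&=\lambda\,\E\big|\{x\in[0,R]^d:\omega(\xi)<k\le\omega(\xi\cup\{x\})\}\big|\label{eq:add}\\
&=\E\,\#\{x\in\xi:\omega(\xi\setminus\{x\})<k\le\omega(\xi)\}.\label{eq:del}
\end{align}
The set in \eqref{eq:del} is empty unless $Y=k$, and it is contained in $K$. Lemma~\ref{lem:der} thus gives $(1+o(1))\kappa q_k\le k(q_k-q_{k+1})$. As $\kappa/k\sim1-1/\rho_n$, we get $\log(q_k/q_{k+1})\ge(1+o(1))s$.

For the converse use \eqref{eq:add} at level $k+1$. On $\{Y=k\}$ the set there contains almost all of $\widehat K$. So, for fixed $\eps\in(0,1/2)$,
\[
(1+o(1))\kappa q_{k+1}\ge(1-2\eps)\mu\,(q_k-q_{k+1}-q^*),\qquad q^*:=\Prob\big[Y\ge k,\ |\widehat K|<(1-2\eps)v\big].
\]
We have $q^*\le\#\CN_\eps\cdot\Prob[\Po((1-\eps)\mu)\ge k]$ and $(1-\eps)H(\rho/(1-\eps))>H(\rho)$. Lemmas~\ref{lem:poisson} and~\ref{lem:log}(2) therefore give $q^*\le e^{-c\mu}q_k=o(s)q_k$. Consequently
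\[
(1-o(s))\frac{q_k}{q_{k+1}}\le1+(1+o(1))\frac{\rho_n-1}{1-2\eps}.
\]
Take logarithms and let $\eps\to0$.
\end{proof}

\subsection{The limit law}

\begin{proposition}\label{prop:law}
There are real numbers $a_n\sim\rho\mu$ with the following property. Let $L'\sim L$ and $\kappa w_n\to x\in\R$. Let $\omega'$ be the clique number of one of the following graphs:
\begin{enumerate}
\item $G(\xi;1)$, where $\xi$ is a Poisson process of intensity $\lambda e^{w_n}$ on a cube or flat torus of side $L'$;
\item $G(\CX_n;r_ne^{w_n/d})$.
\end{enumerate}
Then $\sup_{k\in\Z}\big|\Prob[\omega'<k]-\exp(-e^x\rho_n^{\,a_n-k})\big|\to0$.
\end{proposition}

\begin{proof}
Consider (1). The domain contains $\lfloor L'/R\rfloor^d$ disjoint cubes of side $R$. Also, there are $\lceil L'/(R-R_0)\rceil^d$ cubes of side $R$ such that every clique lies in one of them. Independence and Harris's inequality give
\begin{equation}\label{eq:sandwich}
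\Big\lfloor\frac{L'}R\Big\rfloor^d\le\frac{\log\Prob[\omega'<k]}{\log(1-q(k,\lambda e^{w_n}))}\le\Big\lceil\frac{L'}{R-R_0}\Big\rceil^d .
\end{equation}
Put $\Lambda(k):=-\log\Prob[\omega(\CH_\lambda\cap[0,L]^d)<k]$ and define
\begin{equation}\label{eq:an}
k^*:=\min\{k:\Lambda(k)\le1\},\qquad a_n:=k^*+s^{-1}\log\Lambda(k^*).
\end{equation}
These do not depend on $R$. By \eqref{eq:sandwich}, $q(k^*,\lambda)\le c_1e^{-\ell}$ and $q(k^*-1,\lambda)\ge c_0e^{-\ell}$. Lemma~\ref{lem:log} and monotonicity in $k$ show that $k^*$ is critical, for every $R$. Lemma~\ref{lem:ratio} then gives $q(k^*,\lambda)\asymp L^{-d}$. Thus $\Lambda(k^*)\asymp1$ and $a_n=k^*+O(1/s)$.

Lemmas~\ref{lem:der} and~\ref{lem:ratio} apply to arbitrary sequences, so they hold uniformly for $k=k^*+O(1/s)$ and $w=O(1/\kappa)$. Integrating the first and summing the second, we obtain in this range
\begin{equation}\label{eq:q}
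q(k,\lambda e^{w})\sim e^{\kappa w}\rho_n^{\,k^*-k}q(k^*,\lambda)\asymp L^{-d}.
\end{equation}
Apply \eqref{eq:sandwich} to both $\Prob[\omega'<k]$ and $\Lambda(k^*)$, let $n\to\infty$, and then let $R\to\infty$. This gives
\[
-\log\Prob[\omega'<k]\sim e^x\rho_n^{\,k^*-k}\Lambda(k^*)=e^x\rho_n^{\,a_n-k}
\]
uniformly for $k=a_n+O(1/s)$. Monotonicity takes care of the other values of $k$.

For (2), note that $\kappa^2\asymp\mu\ell=vn\ell e^{-\ell}=o(n)$. Choose $u_n$ with $n^{-1/2}\ll u_n\ll1/\kappa$. We can couple $\CX_n$ so that w.h.p.\ it lies between Poisson processes of intensities $ne^{-u_n}$ and $ne^{u_n}$ on $[0,1]^d$. Case (1) applies to both, with the same $x$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:conn} and~\ref{thm:super}]
Both limit laws are Proposition~\ref{prop:law}(2) with $w_n=0$. It remains to estimate $a_n=k^*+O(1)$ for the Euclidean norm and $t<\infty$. Recall that $\log q(k^*,\lambda)=-\mu H(\rho_n)+O(1)$. Put $\eps:=\mu^{-2/(d+1)}$ and $N:=\mu\eps=\eps^{-(d-1)/2}$.

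By \eqref{eq:crude}, $\log q(k^*,\lambda)\le-\mu H(k^*/\mu)+cN$. Since $H'(\rho)>0$, this gives $k^*\le\rho_n\mu+cN$.

For the lower bound, let $B$ be a ball of diameter one in the interior of the box, take its center as origin, and write $\bar x:=x/\|x\|$. Choose $J\asymp N$ unit vectors $u_i$ such that the $2J$ vectors $\pm u_i$ are more than $7\sqrt\eps$ apart. The sets
\begin{align*}
P_i&:=\{x:\tfrac12<\|x\|\le\tfrac12+\eps,\ \|\bar x-u_i\|\le\sqrt\eps\},\\
P_i'&:=\{x:\tfrac12-\eps<\|x\|\le\tfrac12,\ \|\bar x+u_i\|\le6\sqrt\eps\}
\end{align*}
have volume of order $1/\mu$. Call $i$ successful if $P_i$ contains a point of $\CH_\lambda$ and $P_i'$ does not. We have
\begin{equation}\label{eq:cos}
\|x-y\|^2=(\|x\|+\|y\|)^2-\|x\|\,\|y\|\,\|\bar x+\bar y\|^2 .
\end{equation}
So two points of norm at most $\frac12+\eps$ at distance greater than one satisfy $\|\bar x+\bar y\|\le5\sqrt\eps$. Hence the points in $B$ and in the successful sets $P_i$ form a clique.

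Given $\CH_\lambda(B)=j\le k^*$, each $i$ is successful with probability at least $2c$, for some $c>0$. So at least $cJ$ indices are successful with probability at least $c$. Thus $q(k^*,\lambda)\ge c\,\Prob[\Po(\mu)=k^*-\lfloor cJ\rfloor]$, and Lemma~\ref{lem:poisson} gives $k^*-cJ\ge\rho_n\mu-O(\log\mu)$.
\end{proof}

\section{Proofs for the chromatic number}
From now on $d=2$, the norm is Euclidean, and $v=\pi/4$. Let $\Gamma(\xi)$ be the complement of $G(\xi;1)$. All matchings are taken in $\Gamma$. Let $N(S)$ be the set of points at distance greater than one from some point of $S$.

A \emph{pair} in $\xi$ consists of sets $U\subset V\subset\xi$ with $N(U)\cap V=\emptyset$. In a coloring of $V$ each point of $U$ is alone in its class, so it can share its color with a matched partner. This gives the first of the following facts, and the second is K\"onig's theorem:
\begin{align}
&\text{if $\xi\setminus V$ can be matched into $U$, then }\chi(\xi)=\chi(V);\label{eq:crown}\\
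&\text{if $\Gamma(V)$ is bipartite, then }\chi(V)=\omega(V).\label{eq:konig}
\end{align}
Reductions like \eqref{eq:crown} go back to Nemhauser and Trotter~\cite{NT}. The idea of using a line to exhibit a bipartition of $\Gamma$ comes from the clique algorithm of Clark, Colbourn and Johnson~\cite{CCJ}.

\subsection{The shape of a pair}\label{sec:pair}
Let $k\to\infty$, and let $\mu=v\lambda$ be such that $\varrho:=k/\mu\to\rho\in(1,\infty]$. Put $\zeta:=k^{-1/3}$ and $p_k:=\Prob[\Po(\mu)=k]$. We fix constants $1/2<a<a'<1$ and a disk $D$ as follows.
\begin{itemize}
\item If $\rho<\infty$, we require $(\rho^{a'}-1)/(\rho-1)<1/2$, which holds for $a'$ close to $1/2$. The disk $D$ has radius $\frac12+2\delta$, where $\delta>0$ is any sufficiently small constant.
\item If $\rho=\infty$, we take $a=2/3$ and $a'=3/4$, and $D$ has radius $3$.
\end{itemize}
The \emph{value} of a pair is $\#U+a\,\#(V\setminus U)$.

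\begin{lemma}\label{lem:pair}
If $\xi\subset D$ and $\chi(\xi)\ge k$, then $\xi$ has a pair of value at least $k$ with $\chi(V)=k$.
\end{lemma}

\begin{proof}
First, every odd cycle in $\Gamma(\xi)$ has length $j\ge1/(2a-1)$. This is trivial for $a=2/3$. If $\rho<\infty$, center $D$ at the origin. By the parallelogram law every edge $xy$ has $\|x+y\|\le c\sqrt\delta$, and also $\|x\|\ge\frac12-2\delta$. The alternating sum of the vectors $x+y$ around the cycle is twice a vertex, so $jc\sqrt\delta\ge1-4\delta$. This suffices for small $\delta$, and also shows that $\Gamma(\xi)$ has no triangle in this case.

Take a minimal $V\subset\xi$ with $\chi(V)=k$. Then $k=\sum_C\chi(C)$, summed over the components of $\Gamma(V)$, and each $G(C;1)$ is vertex-critical. If $\#C>1$, then $\Gamma(C)$ is not bipartite, since otherwise \eqref{eq:konig} and criticality would make $C$ a clique. Lemma~\ref{lem:gallai} then gives $\chi(C)\le(\#C+1)/2\le a\,\#C$. Let $U$ be the set of isolated vertices of $\Gamma(V)$.
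\end{proof}

Let $e_\theta:=(\cos\theta,\sin\theta)$. The support function of $V$ is $h_V(\theta):=\max_{x\in V}x\cdot e_\theta$, and its Steiner point is $o(V):=\pi^{-1}\int_0^{2\pi}h_V(\theta)e_\theta\,d\theta$.

\begin{lemma}\label{lem:shape}
There is a set $\CE$ of configurations in $D$ with $\Prob[\CH_\lambda\cap D\notin\CE]=o(p_k)$ and the following property. If $(U,V)$ is a pair of value at least $k$ in some $\xi\in\CE$, and the origin is placed at $o(V)$, then
\[
\#(V\setminus U)\le\frac{c}{\zeta\log\varrho},\qquad\int_0^{2\pi}(h_V-h_U)\le c\zeta^2,\qquad\int_0^{2\pi}(h_V')^2\le c\zeta^2,\qquad\big|h_V-\tfrac12\big|\le c\zeta .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:net} to $D$ with $\eps=\zeta^2$. Consider the functions $f=\max(\mathbf1_A,a'\mathbf1_{A'})$ with $A,A'\in\CN_\eps$; there are at most $e^{c/\zeta}$ of them. Let $\CE$ consist of those $\xi$ for which
\[
\log\varrho\sum_{x\in\xi}f(x)\le\lambda\int(\varrho^f-1)+\mu H(\varrho)+c_0/\zeta\qquad\text{for all such }f.
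\]
By the exponential Markov inequality, this fails with probability at most $e^{-\mu H(\varrho)-(c_0-c)/\zeta}$. For large $c_0$ this is $o(p_k)$, by Lemma~\ref{lem:poisson}.

Given the pair, choose $A\supset\widehat U$ and $A'\supset\widehat V$ as in Lemma~\ref{lem:net}, and put $b:=(\varrho^{a'}-1)/(\varrho-1)$. Then
\[
\sum_{x\in\xi}f(x)\ge k+(a'-a)\#(V\setminus U),\qquad\int(\varrho^f-1)\le(\varrho-1)\big((1-b)|\widehat U|+b|\widehat V|+c\zeta^2\big).
\]
Since $\mu H(\varrho)=k\log\varrho-(k-\mu)$ and $k\zeta^2=1/\zeta$, we obtain
\begin{equation}\label{eq:key}
(a'-a)\,\#(V\setminus U)\log\varrho+(k-\mu)\Big[1-(1-b)\frac{|\widehat U|}v-b\frac{|\widehat V|}v\Big]\le\frac c\zeta .
\end{equation}

Let $w_V:=\pi^{-1}\int_0^{2\pi}h_V$ be the mean width of $V$, and define $w_U$ in the same way, with $w_\emptyset:=0$. The isoperimetric inequality gives $|\widehat U|\le vw_U^2$ and $|\widehat V|\le vw_V^2$. If $U\ne\emptyset$, then
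\begin{equation}\label{eq:width}
h_U(\theta)+h_V(\theta+\pi)\le1,
\end{equation}
so that $w_U+w_V\le2$. Moreover $w_U\le w_V\le\operatorname{diam}D$. Whether or not $U$ is empty, it follows that
\[
w_V^2-1\le C(1-w_U^2)\le C(1-|\widehat U|/v),
\]
with $C=(1+2\delta)/(1-2\delta)$ if $\rho<\infty$ and $C=35$ if $\rho=\infty$. Hence the bracket in \eqref{eq:key} is at least $(1-b-bC)(1-|\widehat U|/v)$. The factor $1-b-bC$ has a positive limit, because $\lim b<1/2$ and $\delta$ is small in the first case, and $b\to0$ in the second.

As $k-\mu\asymp\zeta^{-3}$, \eqref{eq:key} yields the first assertion and $|\widehat U|\ge v(1-c\zeta^2)$. Thus $1-c\zeta^2\le w_U\le w_V\le1+c\zeta^2$, which gives the second assertion. Finally, $|\widehat V|=\frac12\int(h_V^2-(h_V')^2)$, and the Fourier coefficients of $h_V$ of order $\pm1$ vanish. Parseval's identity gives
\[
\frac38\int_0^{2\pi}(h_V')^2\le vw_V^2-|\widehat V|\le vw_V^2-|\widehat U|\le c\zeta^2 .
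\]
The last assertion follows because $h_V$ has mean $w_V/2$.
\end{proof}

Given a pair and $\theta\in[0,\pi)$, consider the line $o(V)+\R e_\theta$. Let $F_\theta$ be the set of endpoints of those edges of $\Gamma(V)$ that lie in one of the two closed half-planes it bounds. Then $F_\theta\subset V\setminus U$, and $\Gamma(V\setminus F_\theta)$ is bipartite, since all its edges cross the line.

\begin{lemma}\label{lem:cut}
For each pair as in Lemma~\ref{lem:shape} there is a set $\Theta\subset[0,\pi)$ of measure at least $2$ such that:
\begin{enumerate}
\item for $\theta\in\Theta$, every point of $F_\theta$ is within $c\zeta$ of one of the points $o(V)\pm e_\theta/2$;
\item $\int_\Theta\#F_\theta\,d\theta\le c/\log\varrho$;
\item for $\theta\in\Theta$ and $U\subset K\subset V$, we have $F_\theta\subset\CR(K,\theta)$, where $\CR(K,\theta)$ is a set of area at most $c/k$ determined by $K$, $\theta$ and $k$ alone.
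\end{enumerate}
\end{lemma}

\begin{proof}
Place the origin at $o(V)$. Let $\Theta$ be the set of $\theta$ such that, for $\vartheta\in\{\theta,\theta+\pi\}$,
\begin{equation}\label{eq:good}
h_V(\vartheta)-h_U(\vartheta)\le c_1\zeta^2,\qquad|h_V(\vartheta+u)-h_V(\vartheta)|\le c_1\zeta|u|\quad(|u|\le\pi).
\end{equation}
By Lemma~\ref{lem:shape}, Markov's inequality and the Hardy--Littlewood maximal inequality for $h_V'$, the set $\Theta$ has measure at least $2$ when $c_1$ is large.

Let $\theta\in\Theta$ and let $xy$ be an edge in one of the half-planes. Both $\|x\|$ and $\|y\|$ are $\frac12+O(\zeta)$. By symmetry, assume that their polar angles are $\theta+u$ and $\theta+\pi-u'$, with $u,u'\ge0$ and $u+u'\le\pi$. We have $\|x\|\le h_V(\theta+u)$, and similarly for $y$. So \eqref{eq:width} and \eqref{eq:good} give
\[
1<\|x\|+\|y\|\le h_V(\theta)+h_V(\theta+\pi)+c_1\zeta(u+u')\le1+c_1\zeta^2+c_1\zeta(u+u').
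\]
Since $\|x-y\|>1$, \eqref{eq:cos} forces $(u+u')^2\le c\zeta^2+c\zeta(u+u')$, that is, $u+u'\le c\zeta$. This proves (1). It also shows that a given point of $V\setminus U$ belongs to $F_\theta$ only for a set of $\theta\in\Theta$ of measure $O(\zeta)$, which proves (2).

The same inequalities give $\|x\|>1-\|y\|\ge h_V(\theta)-c\zeta^2$, and hence
\begin{equation}\label{eq:cap}
x\cdot e_\theta\ge h_V(\theta)-c\zeta^2 .
\end{equation}
By \eqref{eq:good}, a point $z_+\in K$ with maximal $z_+\cdot e_\theta$ satisfies \eqref{eq:cap} as well. A point of $V$ with polar angle $\theta+u$ that satisfies \eqref{eq:cap} has $(h_V(\theta)+c_1\zeta|u|)\cos u\ge h_V(\theta)-c\zeta^2$, so $|u|\le c\zeta$. Therefore $x$ lies in a rectangle centered at $z_+$, with side $c\zeta^2$ along $e_\theta$ and side $c\zeta$ across. Likewise $y$ lies in such a rectangle centered at a point $z_-\in K$ with minimal $z_-\cdot e_\theta$. Let $\CR(K,\theta)$ be the union of the two rectangles.
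\end{proof}

\subsection{The sparse regime}

\begin{proposition}\label{prop:sparse}
If $nr_n^2=n^{o(1)}$ and $nr_n^2=o(\log n)$, then w.h.p.\ $\chi_n=\omega_n$.
\end{proposition}

\begin{proof}
In this regime $\omega_n\sim\log n/\log(\log n/(nr_n^2))$ almost surely \cite[Theorem~1.2]{MM}, and $\omega_n$ is concentrated on two values \cite{Mul}. So it suffices to prove $\Prob[\chi_n\ge k,\ \omega_n=k-1]\to0$ for deterministic integers $k$ with these asymptotics. They satisfy $k\to\infty$, $k/\mu_n\to\infty$ and $k=o(\log n)$.

Rescale by $L=1/r_n$. The same law of large numbers holds for the radius $8r_n$, so w.h.p.\ no disk of radius $4$ contains $2k$ points. A minimal set of chromatic number $k$ induces a connected graph of minimum degree at least $k-1$. If its diameter exceeded $2$, it would contain two points at a distance in $(2,3]$, whose closed neighborhoods would put $2k$ points in a disk of radius $4$. So w.h.p.\ every such set lies in one of $O(L^2)$ disks $D$ of radius $3$ with integer centers.

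Couple $L\CX_n$ so that w.h.p.\ it contains $\CH_{\lambda^-}\cap[0,L]^2$ and is contained in $\CH_{\lambda^+}$, where $\lambda^\pm:=(1\pm n^{-1/4})nr_n^2$. The values of $p_k$ for these two intensities are asymptotically equal.

Suppose that $\CH_{\lambda^+}\cap D\in\CE$ and $\chi(L\CX_n\cap D)\ge k$. Take the pair in $L\CX_n\cap D$ given by Lemma~\ref{lem:pair}. As $\varrho\to\infty$, Lemma~\ref{lem:cut}(2) shows that some $F_\theta$ is empty. Then $\omega(V)=k$ by \eqref{eq:konig}, so $\omega_n\ge k$. The probability in question is therefore at most $o(1)+o(L^2p_k)$. By considering disjoint disks of diameter one, it is also at most $o(1)+\exp(-cL^2p_k)$. The smaller of these two bounds tends to zero.
\end{proof}

\subsection{Coloring a small disk}
When $\rho<\infty$, the sets $F_\theta$ are bounded on average, but Lemma~\ref{lem:cut} does not provide an empty one.

\begin{proposition}\label{prop:local}
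In the setting of Section~\ref{sec:pair}, let $\rho<\infty$ and $\xi:=\CH_\lambda\cap D$. There is a constant $M$ such that
\[
\Prob[\chi(\xi)\ge k>\omega(\xi)]=o\big(\Prob[\omega(\xi)\ge k-M]\big).
\]
\end{proposition}

\begin{proof}
Let $\CB$ be the set of $\xi\in\CE$ with $\chi(\xi)\ge k>\omega(\xi)$. As $p_k\le\Prob[\omega(\xi)\ge k]$, it suffices to bound $\Prob[\xi\in\CB]$. For $\xi\in\CB$ choose a pair $(U,V)$ of maximal value. This value is at least $k$ by Lemma~\ref{lem:pair}. Comparison with the pair $(U\setminus N(S),V\cup S)$ gives
\begin{equation}\label{eq:expand}
\#(N(S)\cap U)\ge\frac a{1-a}\,\#S\qquad(S\subset\xi\setminus V),
\end{equation}
where $a/(1-a)>1$. By Hall's theorem, $\xi\setminus V$ can be matched into $U$.

By Lemma~\ref{lem:cut}(2) there is a constant $M$ such that $\#F_\theta\le M$ for a set of $\theta\in\Theta$ of measure at least one. For every $\xi\in\CB$ and every such $\theta$, call the triple $(\xi\setminus F_\theta,F_\theta,\theta)$ \emph{admissible}. We show that a given first entry occurs in few admissible triples.

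\smallskip
\emph{Step 1. Let $(\xi',F,\theta)$ be admissible, with pair $(U,V)$. Then $\omega(\xi')\ge k-M$, and every maximum clique $K$ of $\xi'$ satisfies $U\subset K\subset V$.}

By \eqref{eq:konig} and \eqref{eq:crown}, $\omega(V\setminus F)=\chi(V\setminus F)\ge\chi(V)-M\ge k-M$. Put $S:=K\setminus V$. The set $(K\setminus S)\cup U$ is a clique in $\xi'$, and $N(S)\cap U$ is disjoint from $K$. By \eqref{eq:expand}, this clique is larger than $K$ unless $S=\emptyset$ and $U\subset K$.

\smallskip
\emph{Step 2. If $(\xi',F_1,\theta_1)$ and $(\xi',F_2,\theta_2)$ are admissible, then $|\sin(\theta_1-\theta_2)|\le c\sqrt\zeta$.}

Let $(U_i,V_i)$ be the pair of $\xi_i:=\xi'\cup F_i$, and let $K$ be a maximum clique of $\xi'$. By Step~1, $U_1\subset K\subset V_2$. By Step~1 and Lemma~\ref{lem:shape}, both $o(V_1)$ and $o(V_2)$ are within $c\zeta^2$ of $o(K)$.

Put $V_1':=V_1\setminus F_1$ and $X:=V_2\setminus V_1'$, so that $X\subset(\xi_1\setminus V_1)\cup F_2$. Choose $S\subset X$ to maximize $\#S-\#(N(S)\cap U_1)$. The maximum is non-negative, so \eqref{eq:expand} gives $\#S\ge\frac a{1-a}(\#S-M)$. Thus $\#S\le c$. Every component of the bipartite graph formed by the edges of $\Gamma$ between $S$ and $N(S)\cap U_1$ meets $F_2$. Otherwise, by \eqref{eq:expand}, removing its points from $S$ would increase the maximum. Hence each point of $S$ is joined to $F_2$ by a path of bounded length in $\Gamma(V_2)$.

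By the choice of $S$ and Hall's theorem, $X\setminus S$ can be matched into $U^*:=U_1\setminus N(S)$. With $V^*:=(V_2\cap V_1')\cup S$, the sets $(U^*,V^*)$ form a pair in $V_2$. Two applications of \eqref{eq:crown} give
\[
\chi(V^*)=\chi(V_2)=\chi(\xi_2)\ge k>\omega(\xi_2)\ge\omega(V^*).
\]
So $\Gamma(V^*)$ is not bipartite, and it has an edge lying in a closed half-plane bounded by $o(V_1)+\R e_{\theta_1}$. By the definition of $F_1$, this is not an edge of $\Gamma(V_1')$. It therefore has an endpoint in $S$.

The set $V_2$ lies within $\frac12+c\zeta$ of $o(V_2)$. By the parallelogram law, every edge $xy$ of $\Gamma(V_2)$ has $\|x+y-2o(V_2)\|\le c\sqrt\zeta$. Starting from Lemma~\ref{lem:cut}(1) for $F_2$ and following the bounded path, we find that the endpoints of our edge are within $c\sqrt\zeta$ of $o(V_2)+e_{\theta_2}/2$ and $o(V_2)-e_{\theta_2}/2$, respectively. Their signed distances from the line are thus $\pm\frac12\sin(\theta_2-\theta_1)+O(\sqrt\zeta)$. They lie on the same side, and Step~2 follows.

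\smallskip
\emph{Step 3.} Given $\xi'$, fix a maximum clique $K$ of it. By Steps~1 and~2, the angles in admissible triples $(\xi',F,\theta)$ form a set of measure at most $c\sqrt\zeta$, which is empty unless $\omega(\xi')\ge k-M$. In each such triple $F\subset\CR(K,\theta)$, by Step~1 and Lemma~\ref{lem:cut}(3), and $\lambda|\CR(K,\theta)|\le c$. The Mecke formula now gives
\begin{align*}
\Prob[\xi\in\CB]&\le\int_0^\pi\E\sum_{F\subset\xi}\mathbf1\{(\xi\setminus F,F,\theta)\text{ is admissible}\}\,d\theta\\
&=\E\int_0^\pi\sum_{j=0}^M\frac{\lambda^j}{j!}\int_{D^j}\mathbf1\{(\xi,\{x_1,\dots,x_j\},\theta)\text{ is admissible}\}\,dx\,d\theta\\
&\le c\sqrt\zeta\;\Prob[\omega(\xi)\ge k-M].\qedhere
\end{align*}
\end{proof}

\subsection{Stability below the threshold}
For $\sigma\ge1$, let $\CF_\sigma$ be the class of measurable functions $\varphi\ge0$ with bounded support such that $\sum_{x\in S}\varphi(x)\le1$ whenever the points of $S$ are more than $\sigma$ apart. In particular $\varphi\le1$. Put $\rho_0:=H_+^{-1}(1/(vt_0))>1$.

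We use the following result of \cite[Theorem~1.3 and Section~1.3]{MM}: if $\varphi\in\CF_1$, $u\ge0$ and $\int H(e^{u\varphi})=1/t'$ with $t'\le t_0$, then $\int\varphi e^{u\varphi}\le vH_+^{-1}(1/(vt'))$. For $g\ge0$, Young's inequality reads $u\varphi g\le H(g)+e^{u\varphi}-1$, with equality at $g=e^{u\varphi}$. Together with a dilation, it turns this result into
\begin{equation}\label{eq:MM}
\varphi\in\CF_\sigma,\quad\rho'\ge\rho_0,\quad\int H(g)\le vH(\rho')\quad\Longrightarrow\quad\int\varphi g\le\sigma^2\rho'v .
\end{equation}
Young's inequality also gives, for $0\le\psi\le1$ and $u>0$,
\begin{equation}\label{eq:UI}
\int\psi g\le\frac1u\Big(\int H(g)+e^u\int\psi\Big).
\end{equation}
So $\int\psi g\to0$ uniformly if $\int\psi\to0$ and $\int H(g)$ is bounded. Finally, for bounded $A$ and $\rho'>0$, we have the identity
\begin{equation}\label{eq:tilt}
\int_AH(g)=vH(\rho')+\rho'\int_AH(g/\rho')+\Big(\int_Ag-\rho'v\Big)\log\rho'+(\rho'-1)(v-|A|).
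\end{equation}

\begin{lemma}\label{lem:stable}
Let $\rho>\rho_0$ and $\gamma>0$. The following holds for all small $\eps>0$. If $\int H(g)\le vH(\rho)+\eps$, $\varphi\in\CF_{1+\eps}$ and $\int\varphi g>\rho v-\eps$, then some disk $B$ of diameter one satisfies $\int_{B\cap\{\varphi>0\}}g\ge\rho v-\gamma$.
\end{lemma}

\begin{proof}
Consider a sequence of such $(g,\varphi)$ with $\eps\to0$. It suffices to find the disks along a subsequence. By dilation and \eqref{eq:UI}, we may assume $\varphi\in\CF_1$. By \eqref{eq:MM}, $y:=\int\varphi g\to\rho v$.

Put $\Psi(u):=\int(e^{u\varphi}-1)$ and $z_0:=\int\varphi$. Taking $g=1$ in \eqref{eq:MM} shows that $z_0\le\rho_0v$. For $z=\Psi'(u)$ with $u\ge0$, that is, for $z\ge z_0$, define
\[
\Phi(z):=\sup_{u'\in\R}\big(u'z-\Psi(u')\big)-vH(z/v)=\int H(e^{u\varphi})-vH(z/v).
\]
Since $\varphi\le1$, we have $\Psi''\le\Psi'$ and
\[
\Phi''(z)=\frac1{\Psi''(u)}-\frac1{\Psi'(u)}\ge\frac1{z^2}\int\varphi(1-\varphi).
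\]
Now $\Phi(z_0)\le0$, and $\Phi(y)\le o(1)$ by Young's inequality. Also $\Phi\ge0$ on $[\rho_0v,\infty)$, by \eqref{eq:MM} applied to $e^{u\varphi}$. Convexity gives $0\le\Phi\le o(1)$ on $[\rho_0v,y]$, an interval whose length is bounded below. Hence $\int\varphi(1-\varphi)\to0$.

The set $A:=\{\varphi>1/2\}$ has diameter at most one, and $\int_{A^c}\varphi\to0$. By \eqref{eq:UI}, $\int_Ag\ge\rho v-o(1)$. Then \eqref{eq:tilt} with $\rho'=\rho$ gives $|A|\to v$. By Blaschke's selection theorem, suitable translates of the closure of $\widehat A$ converge along a subsequence. The limit is a convex set of diameter at most one and area $v$, so it is a disk. Thus $|A\setminus B|\to0$ for suitable disks $B$, and \eqref{eq:UI} completes the proof.
\end{proof}

\subsection{Coloring the whole graph}

\begin{proposition}\label{prop:global}
If $nr_n^2/\log n\to t\in(0,t_0)$, then w.h.p.\ $\chi_n=\omega_n$.
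\end{proposition}

\begin{proof}
Here $\rho=H_+^{-1}(1/(vt))>\rho_0$. Fix $\delta$ as in Section~\ref{sec:pair}, so small that $\rho(1-2\delta)/(1+2\delta)=1+2\nu$ with $\nu>0$. Fix $\alpha>0$ with $(1-2\alpha)\rho>\rho_0$. The constants $c,c_1$ below may depend on $\rho,\delta,\alpha$. They do not depend on the following parameters, which are chosen in this order:
\begin{itemize}
\item a small $\gamma>0$, and then $\eps\le\gamma$ as in Lemma~\ref{lem:stable};
\item an integer $p\ge3$ with $\frac p{p-2}(\rho v-\eps)\le\rho v-\eps/2$, and $R:=10p$;
\item a small $\eta\le\eps/3$ such that $1/\eta$ is an integer.
\end{itemize}
Terms $O(1)$ may depend on all the parameters.

Let $\xi$ be a Poisson process of intensity $\lambda:=(1+n^{-1/4})nr_n^2$ on the flat torus whose side is the least multiple of $R$ exceeding $1/r_n+2$. Put $\omega':=\omega(\xi)$. We can couple so that w.h.p.\ $G(\CX_n;r_n)$ is a subgraph of $G(\xi;1)$. Proposition~\ref{prop:law} applies to $\omega_n$ and $\omega'$ with $x=0$. So $\Prob[\omega_n<k\le\omega']\to0$ uniformly in $k$, and by tightness $\omega'=\omega_n$ w.h.p. It therefore suffices to color $\xi$ with $\omega'$ colors.

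Divide the torus into square \emph{cells} of side $\eta$. On each cell let $g$ be the number of points of $\xi$ in it, divided by $\lambda\eta^2$. The following hold w.h.p.
\begin{enumerate}
\item[(a)] $|\omega'/\lambda-\rho v|\le\eps/4$.
\item[(b)] $\chi(\xi\cap D)\le\omega'$ for every disk $D$ of radius $\frac12+\delta$.
\item[(c)] $\int_QH(g)\le vH(\rho)+\eps$ for every square $Q$ of side $3R$ with integer corners.
\end{enumerate}
Indeed, (a) follows from Proposition~\ref{prop:law}. For (b), every such disk lies in one of $O(r_n^{-2})$ fixed disks of radius $\frac12+2\delta$. Take $k=\lfloor a_n\rfloor+j$ with $j$ fixed. By Proposition~\ref{prop:local} and \eqref{eq:q}, the probability that $\omega'=k-1$ and (b) fails tends to zero. Tightness of $\omega'-a_n$ gives (b). For (c), $\lambda\int_QH(g)$ is a sum of $O(1)$ independent variables, each exceeding $x$ with probability at most $2e^{-x}$ by Lemma~\ref{lem:poisson}. So a given square fails with probability $O(e^{-\lambda(vH(\rho)+\eps/2)})=o(1/n)$, and there are fewer than $n$ squares.

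Assume (a)--(c). The rest of the proof is deterministic. When working inside a square $Q$ as in (c), we regard it as a subset of the plane and set $g=1$ outside it. By \eqref{eq:UI}, we may take $\eta$ so small that $g$ has integral at most $\gamma$ over the $5\eta$-neighborhood of any circle of radius at most one.

Call a disk $B$ of diameter one \emph{heavy} if $\int_Bg\ge\rho v-\gamma$. For a heavy $B\subset Q$, (c) and \eqref{eq:tilt} give
\begin{equation}\label{eq:heavy}
\int_{Q\setminus B}H(g)+\int_BH(g/\rho)+\Big|\int_Bg-\rho v\Big|\le c\gamma .
\end{equation}
Let $D$ be the concentric disk of radius $\frac12+\delta$. Since $H(x)\ge(\sqrt x-1)^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:L1}
\int_B|g-\rho|+\int_{D\setminus B}|g-1|\le c\sqrt\gamma .
\end{equation}
Select a maximal family of disjoint heavy disks. Every heavy disk has $\int_BH(g)\ge vH(\rho)-c\gamma$, so by \eqref{eq:heavy} the selected disks are at least $R$ apart. In each cell contained in a selected disk, with $j$ points say, declare $\lfloor\alpha j\rfloor$ points \emph{reserved} and $\lfloor\sqrt\gamma j\rfloor$ other points \emph{postponed}. All remaining points of $\xi$ are \emph{ordinary}.

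\smallskip
\emph{Step 1. The ordinary and reserved points can be colored with $\omega'$ colors so that the color of a reserved point occurs nowhere else at distance less than $10$ from it.}

We round a linear program, following the method of \cite{MM}. For $1\le i\le p$, let the $i$-th corridor be the set of points with a coordinate in $[10(i-1),10i)$ modulo $R$. Its complement consists of squares of side $R-10$, the \emph{$i$-rooms}, which are at least $10$ apart. Each cell avoids at least $p-2$ corridors. Distribute its ordinary points as evenly as possible among $p-2$ such indices $i$, and do the same with its reserved points. Different indices will use disjoint palettes, and all $i$-rooms will use the same palette.

Consider the points of index $i$ in an $i$-room $Q_0$. Give each reserved point a color that no other point in this room receives. Let $n_C$ be the number of ordinary points of index $i$ in a cell $C\subset Q_0$. Call a set of cells separated if its members are more than one apart. One color can serve one point from each cell of a separated set.

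By linear programming duality, the demands $n_C$ have a fractional cover by separated sets of total weight $\sum_Cn_C\varphi_C$, where $\varphi_C\ge0$ has sum at most one over each separated set. Rounding the weights up costs $O(1)$ colors. Viewed as a step function vanishing outside $Q_0$, $\varphi$ belongs to $\CF_{1+3\eta}\subset\CF_{1+\eps}$. We claim that the number of colors used in $Q_0$ is at most
\begin{equation}\label{eq:room}
\frac{\lambda(\rho v-\eps)}{p-2}+O(1).
\end{equation}
Choose $Q$ as in (c) containing the $2$-neighborhood of $Q_0$.

If no selected disk is within distance one of $Q_0$, then no heavy disk meets $Q_0$. So there are no reserved points in $Q_0$, and $\int\varphi g\le\rho v-\eps$ by Lemma~\ref{lem:stable}. This gives \eqref{eq:room}.

Otherwise there is exactly one such selected disk $B$. Put $\rho':=(1-\alpha-\sqrt\gamma)\rho>\rho_0$, and let $g'$ equal $\rho'g/\rho$ on $B$ and $g$ elsewhere. By \eqref{eq:tilt} and \eqref{eq:heavy}, $\int_QH(g')\le vH(\rho')+c\gamma$. Hence $\int\varphi g'\le\rho'v+c\gamma$ by \eqref{eq:MM}. The cells meeting $\partial B$ contain at most $\gamma\lambda$ points, and $B$ contains at most $\alpha\lambda(\rho v+c\gamma)$ reserved points. So the number of colors is at most $\lambda((1-\sqrt\gamma)\rho v+c\gamma)/(p-2)+O(1)$. For small $\gamma$ this gives \eqref{eq:room}.

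Summing \eqref{eq:room} over $i$ and using (a) completes Step~1.

\smallskip
We now repair this coloring near each selected disk $B$. All changes take place within distance $2$ of its center, so the repairs do not interact. Take this center as origin, and let $D$ be as in \eqref{eq:L1}. Call the intersections of $D$ with the color classes of Step~1 the \emph{old classes}. Since $\Gamma(\xi\cap D)$ has no triangle, a color class within $D$ has at most two points.

\smallskip
\emph{Step 2. The set $\xi\cap D$ has a coloring with at most $\omega'$ classes, all but $c\gamma^{1/4}\lambda$ of which are old classes.}

Put $I_0:=\xi\cap B$ and $X_0:=\xi\cap(D\setminus B)$. We first show that
\begin{equation}\label{eq:hall}
\#(N(S)\cap I_0)\ge(1+2\nu)\#S-c\sqrt\gamma\lambda\qquad(S\subset X_0).
\end{equation}
Let $A$ be the union of the cells meeting $S$, intersected with the annulus $\frac12+5\eta\le\|y\|\le\frac12+\delta$. By \eqref{eq:L1} and the choice of $\eta$, $\#S\le\lambda(|A|+c\sqrt\gamma)$. The map $\tau(y):=y-(1+3\eta)y/\|y\|$ is injective on the annulus and multiplies areas by at least $(1-2\delta)/(1+2\delta)$. Every cell meeting $\tau(A)$ lies in $B\cap N(S)$. By \eqref{eq:L1}, these cells contain at least $\lambda(\rho|\tau(A)|-c\sqrt\gamma)$ points, which proves \eqref{eq:hall}.

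Choose $T\subset X_0$ to maximize $(1+\nu)\#T-\#(N(T)\cap I_0)$, and put
\[
W:=T\cup(N(T)\cap I_0),\qquad X:=X_0\setminus W,\qquad I:=I_0\setminus W .
\]
The maximum is non-negative, so $\#W\le c\sqrt\gamma\lambda$ by \eqref{eq:hall}. By maximality,
\begin{equation}\label{eq:exact}
\#(N(S)\cap I)\ge(1+\nu)\#S\qquad(S\subset X).
\end{equation}

The old classes with one point in $X$ and one in $I$ form a matching. At least $\lambda(\rho v-c\sqrt\gamma)$ points of $B$ were colored in Step~1, all differently. By (a), at most $c\sqrt\gamma\lambda$ colors are absent from $I$. So the matching misses at most $c\sqrt\gamma\lambda$ points of $X$.

Suppose that a matching between $X$ and $I$ misses $u\ge1$ points of $X$, and explore alternating paths from these points. By \eqref{eq:exact}, the reached subset of $X$ grows by a factor $1+\nu$ in each round until an unmatched point of $I$ is found. Since $\#X\le c\lambda$, there is an augmenting path of length at most $c\log(c\lambda/u)$. Augmenting repeatedly, we match all of $X$ into $I$, using paths of total length at most
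\[
\sum_{1\le u\le c\sqrt\gamma\lambda}c\log(c\lambda/u)\le c\gamma^{1/4}\lambda .
\]

Take as classes the edges of this matching, the unmatched points of $I$, and the classes of an optimal coloring of $W$. Every point of $I$ is within distance one of all of $I\cup W$. So the number of classes is $\#I+\chi(W)=\chi(I\cup W)\le\omega'$, by (b). A class is old unless it contains a postponed point, a point of an augmenting path, a point of $W$, or a point whose old class meets $W$. This proves Step~2.

\smallskip
\emph{Step 3. Completion of the coloring.}

Among the classes of Step~2, let the old ones keep their colors. Give the others distinct colors from the remainder of the $\omega'$ available colors. Uncolor every point $y$ with $\frac12+\delta<\|y\|\le2$ that carries one of these newly assigned colors. The partial coloring is now proper. A color occurs boundedly often in a disk of radius $2$, so at most $c\gamma^{1/4}\lambda$ points have been uncolored.

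Such a point $y$ is at distance greater than one from the whole cap $\{x\in B:x\cdot y/\|y\|\le\delta-\frac12\}$. By \eqref{eq:L1}, for small $\gamma$ and $\eta$ this cap contains at least $c_1\lambda$ reserved points. All but $c\gamma^{1/4}\lambda$ of them still form their old singleton class. For small $\gamma$ we can therefore choose a different such point for each $y$, and give $y$ its color. By Step~1 this creates no conflict.

Once every selected disk has been treated, all of $\xi$ is properly colored with $\omega'$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Suppose that $\limsup nr_n^2/\log n<t_0$. Every subsequence has a further subsequence along which Proposition~\ref{prop:sparse} applies, or Proposition~\ref{prop:global} applies, or $nr_n^2\le n^{-\alpha}$ for some $\alpha>0$. In the last case $\chi_n=\omega_n$ w.h.p.\ by \cite[Proposition~1.6]{MM}.
\end{proof}

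\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
The variable $T:=T_{k_n}(\CX_n)$ is one of the interpoint distances, so it has no atoms and $r_n$ exists. By the pigeonhole principle $\omega_n\ge cn\min(r_n,1)^d$. Since $\Prob[\omega_n<k_n]=1/e$ and $k_n=o(n)$, we have $r_n\to0$.

Take a subsequence on which $nr_n^d/\log n\to t\in[0,\infty]$. By Theorems~\ref{thm:conn} and~\ref{thm:super}, $\omega_n/\log n\to\rho/H(\rho)$ in probability. For $t=0$ the limit is $0$, by monotonicity. This limit is strictly increasing in $t$ and must equal $b$. Hence Condition~\ref{cond} holds along the full sequence.

Proposition~\ref{prop:law} with $w_n=0$ gives $\rho_n^{\,a_n-k_n}\to1$. Applying it again with $e^{w_n}=1-x/\kappa$, we obtain
\[
\Prob\big[(\rho_n-1)(\mu_n-vnT^d)<x\big]=\Prob\big[T>r_ne^{w_n/d}\big]\to\exp(-e^{-x}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
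If $nr_n^d=o(\log n)$, apply \cite{Mul}. Otherwise Condition~\ref{cond} holds along a subsequence. If $t<\infty$, then $\Prob[\omega_n=\lfloor a_n\rfloor+j]$ is bounded away from zero for each fixed $j$. If $t=\infty$, then $\sup_k\Prob[\omega_n=k]\to0$. Either statement excludes the sets $I_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
Combine Theorems~\ref{thm:conn} and~\ref{thm:chi}.
\end{proof}

\appendix

\section{Tail estimates and expectation formulas}
The first lemma consists of the Chernoff bounds \cite[Lemma~1.2]{Pen} and Stirling's formula.

\begin{lemma}\label{lem:poisson}
The quantity $e^{-\mu H(k/\mu)}$ bounds $\Prob[\Po(\mu)\ge k]$ from above if $k\ge\mu$, and bounds $\Prob[\Po(\mu)\le k]$ from above if $k\le\mu$. For integers $k\ge1$, $\Prob[\Po(\mu)=k]\ge ck^{-1/2}e^{-\mu H(k/\mu)}$.
\end{lemma}

\begin{lemma}[{\cite{BLM}}]\label{lem:BLM}
Let $Y=\omega(\CH_\lambda\cap[0,R]^d)$ and $m=\E[Y]$. For $y>0$,
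\[
\Prob[Y\ge m+y]\le\exp\Big(-\frac{y^2}{2m+2y/3}\Big),\qquad\Prob[Y\le m-y]\le\exp\Big(-\frac{y^2}{2m}\Big).
\]
\end{lemma}

In \cite{BLM} these bounds are proved for the size of the largest subfamily, of finitely many independent variables, that has a given hereditary property. Apply this to $N$ uniform points in a cube of volume $N/\lambda$ containing $[0,R]^d$, with the property of being a clique inside $[0,R]^d$, and let $N\to\infty$.

\begin{lemma}[{\cite[Chapters~4, 19 and~20]{LP}}]\label{lem:mecke}
Let $\xi=\CH_\lambda\cap Q$, where $Q$ is bounded.
\begin{enumerate}
\item (Mecke) For measurable $f\ge0$ and $j\ge0$,
\[
\E\sum_{F\subset\xi,\ \#F=j}f(\xi\setminus F,F)=\frac{\lambda^j}{j!}\int_{Q^j}\E f(\xi,\{x_1,\dots,x_j\})\,dx .
\]
\item (Margulis--Russo) For bounded measurable $f$, $\partial_\lambda\E f(\xi)=\int_Q\E[f(\xi\cup\{x\})-f(\xi)]\,dx$.
\item (Harris) Decreasing events are positively correlated.
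\end{enumerate}
\end{lemma}

\section{Convex sets and critical graphs}
The isodiametric inequality states that, for any norm, a set of diameter at most one has volume at most $v$; see \cite[Chapter~5]{Pen}. For the Euclidean norm, balls are the only convex bodies that attain equality.

\begin{lemma}[{\cite{Bro}}]\label{lem:net}
Let $Q\subset\R^d$ be a convex body and $\eps\in(0,1)$. There is a family $\CN_\eps$ of Borel subsets of $Q$, with $\log\#\CN_\eps\le c\eps^{-(d-1)/2}$, such that every convex $C\subset Q$ is contained in some $A\in\CN_\eps$ with $|A|\le|C|+\eps v$. The constant $c$ does not depend on $\eps$.
\end{lemma}

Bronshtein's theorem gives a net of this size, with mesh a small multiple of $\eps$, for the Hausdorff metric. Replace its members by their parallel sets within $Q$ and apply Steiner's formula.

\begin{lemma}[{Gallai~\cite{Gal}; see also \cite{Ste}}]\label{lem:gallai}
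Suppose that a graph has chromatic number $j$, that deleting any vertex lowers its chromatic number, and that its complement is connected. Then it has at least $2j-1$ vertices.
\end{lemma}

\end{document}
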